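\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\vac}{\mathbf 1}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\begin{document}

\begin{center}
{\Large\bf Regularity, $C_2$-cofiniteness, and Nilpotent Laurent Series}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Abe, Buhl and Dong proved that a vertex operator algebra of CFT type is regular
exactly when it is rational and $C_2$-cofinite. We give a short proof that needs
neither an ordered spanning set nor Zhu's algebra. It rests on the fact that a
nilpotent Laurent series over a commutative ring has nilpotent coefficients.
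\end{abstract}

\section{Introduction}

Dong, Li and Mason \cite{DLM1} conjectured that two notions of complete
reducibility for a vertex operator algebra coincide. One is rationality, which
concerns modules with a grading bounded from below. The other is regularity,
which concerns all weak modules. Li \cite{L} showed that regular vertex operator
algebras satisfy Zhu's $C_2$-cofiniteness condition \cite{Z}. Abe, Buhl and Dong
\cite[Theorem 4.5]{ABD} then showed that, in CFT type, this condition is all
that a rational vertex operator algebra needs in order to be regular. Their
theorem reduces the conjecture in CFT type to Zhu's conjecture that rationality
implies $C_2$-cofiniteness; see \cite{SY} for recent work on the latter.

The difficulty in their theorem is to show that every product of modes of
sufficiently negative degree kills a given vector of a weak module. In
\cite{ABD} this comes from Buhl's ordered spanning set \cite{Bu}, which is built
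on that of Gaberdiel and Neitzke \cite{GN}. Zhu's algebra, results of
\cite{DLM2} and a regularity criterion from \cite{DLM1} then complete the
argument. The shortest earlier proof known to us is Miyamoto's
\cite[Lemma 2.4 and Theorem 2.7]{M}. He rewrites each product of modes in terms
of products with strictly increasing indices, by a nested induction on total
weight, length and smallest index. He then uses Zhu's algebra and a maximal
submodule argument.

The proof given here does not put products of modes into a normal form. We
filter a cyclic module by total weight, so that the modes generate a commutative
algebra $A$ on the associated graded space. The vertex operators become a ring
homomorphism
\[
V/C_2(V)\longrightarrow A((z)).
\]
If $V$ is $C_2$-cofinite, the elements of positive weight on the left are
nilpotent. Hence so are their images, and hence so are all their modes in $A$.
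Only finitely many generators of $A$ lower the degree, so the degree is bounded
below. The same count shows that the homogeneous pieces are finite dimensional.
Rationality can then be applied directly to a graded cover of the module.

Several ingredients come from earlier work. The filtration by total weight is
that of \cite{GN}, \cite{Bu}, \cite{M} and \cite{NT}. Matsuo, Nagatomo and
Tsuchiya \cite{MNT} relate the modes of $V/C_2(V)$ to the associated graded of
the completed enveloping algebra, and Lemma \ref{symbol} is an elementary
counterpart of their construction. Arakawa \cite{Ar} explained
$C_2$-cofiniteness through the fact that the jet scheme of a zero dimensional
scheme is zero dimensional, working with modules that are assumed to be graded
and bounded below. Lemma \ref{nil} is the analogue for loops, and the algebraic
fact behind it is familiar from the theory of formal loop spaces
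(cf.~\cite{KV}). Our contribution is to observe that this fact applies to an
arbitrary weak module and replaces the spanning set theorems. The implication
from regularity to $C_2$-cofiniteness is Li's, and we include his argument so
that both directions are proved.

Section 2 contains the definitions and the graded cover. Section 3 proves
nilpotency of the modes, and Section 4 deduces the theorem. Section 5 recovers
two further results of \cite{Bu} and \cite{ABD}. Beyond the axioms and their
standard first consequences, we quote only the existence of the contragredient
module \cite{FHL}, and only for Li's implication.

\section{Modules for vertex operator algebras}

Let $V$ be a vertex operator algebra over $\C$ of CFT type, so that
$V=\bigoplus_{k\ge0}V_k$ with $\dim V_k<\infty$ and $V_0=\C\vac$. For $v\in V_k$
we put $\wt v=k$, and we give the mode $v_n$ the degree $\deg v_n=k-n-1$.

\begin{de}
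Let $C_2(V)$ be the span of all $a_{-2}b$ with $a,b\in V$. We call $V$
\emph{$C_2$-cofinite} if $\dim V/C_2(V)<\infty$.
\end{de}

As $C_2(V)$ is a graded subspace, this holds if and only if there is an $N\ge1$
such that
\begin{equation}\label{N}
V_k\subseteq C_2(V)\qquad\text{for all }k\ge N.
\end{equation}

\begin{de}
A \emph{weak module} is a vector space $M$ with linear maps $V\to\End M$,
$v\mapsto v_n$ $(n\in\Z)$, such that $v_nw=0$ for $n\gg0$ whenever $v\in V$ and
$w\in M$ are fixed, $\vac_n=\delta_{n,-1}$, and the Jacobi identity
\begin{multline}\label{jacobi}
\sum_{i\ge0}\binom mi(a_{l+i}b)_{m+n-i}\\
=\sum_{i\ge0}(-1)^i\binom li
\bigl(a_{l+m-i}b_{n+i}-(-1)^lb_{l+n-i}a_{m+i}\bigr)
\end{multline}
holds for $a,b\in V$ and $l,m,n\in\Z$.
\end{de}

For homogeneous $a$ and $b$, all terms of (\ref{jacobi}) have the same degree,
namely $\wt a+\wt b-l-m-n-2$. The cases $l=0$ and $m=0$ read
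\begin{align}
[a_m,b_n]&=\sum_{i\ge0}\binom mi(a_ib)_{m+n-i},\label{comm}\\
(a_lb)_n&=\sum_{i\ge0}(-1)^i\binom li
\bigl(a_{l-i}b_{n+i}-(-1)^lb_{l+n-i}a_i\bigr).\label{iter}
\end{align}
On any weak module one also has, for homogeneous $v$,
\begin{equation}\label{vir}
(L(-1)v)_n=-nv_{n-1},\qquad [L(0),v_n]=(\deg v_n)\,v_n.
\end{equation}

\begin{de}
A \emph{grading} of a weak module is a decomposition $M=\bigoplus_{d\in\Z}M(d)$
with $v_nM(d)\subseteq M(d+\deg v_n)$ for homogeneous $v$. An \emph{admissible}
module is a weak module with a grading such that $M(d)=0$ for $d<0$. An
\emph{ordinary} module is a weak module that is a direct sum of finite
dimensional $L(0)$-eigenspaces $M_\lambda$, with $M_{\lambda+n}=0$ for each
$\lambda\in\C$ and all integers $n\ll0$.
\end{de}

On a graded module we write $D$ for the operator that acts on $M(d)$ as $d$. By
(\ref{vir}), $L(0)-D$ commutes with all modes.

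\begin{de}
We call $V$ \emph{rational} if its admissible modules are direct sums of simple
admissible modules, and \emph{regular} if its weak modules are direct sums of
simple ordinary modules.
\end{de}

A weak module $M$ need not have a grading, but the usual loop construction
supplies one. Let $V$ act on $M\otimes\C[t,t^{-1}]$ by
\[
v_n(u\otimes t^d)=v_nu\otimes t^{d+\deg v_n}.
\]
Since (\ref{jacobi}) is homogeneous, this is a weak module. It is graded by the
exponent of $t$, and setting $t=1$ gives a homomorphism $\pi$ to $M$.

\begin{de}
The \emph{graded cover} attached to a nonzero vector $w\in M$ is the submodule
$W=\bigoplus_{d\in\Z}W(d)$ of $M\otimes\C[t,t^{-1}]$ generated by $w\otimes1$.
\end{de}

We denote the generator $w\otimes 1\in W(0)$ by $w$ as well. The image $\pi(W)$
is the submodule of $M$ generated by $w$.

\section{Nilpotent modes}

Fix a weak module $M$, a nonzero $w\in M$, and the graded cover $W$ attached to
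$w$. Let $F_p\subseteq W$ be the span of the vectors
\[
v^1_{n_1}\cdots v^r_{n_r}w\qquad\text{with}\quad \wt v^1+\cdots+\wt v^r\le p,
\]
where $r\ge0$, the $v^j\in V$ are homogeneous, and the $n_j$ are arbitrary
integers. The $F_p$ form an increasing sequence of graded subspaces with union
$W$, and $F_p=0$ for $p<0$. Hence
\[
\gr W=\bigoplus_{p\ge0}F_p/F_{p-1}
\]
inherits a grading by degree, and its part of degree $d$ has the same dimension
as $W(d)$.

For homogeneous $v$ we have $v_nF_p\subseteq F_{p+\wt v}$. So $v_n$ induces an
operator $\bar v_n$ on $\gr W$ that raises $p$ by $\wt v$. Let $A$ be the algebra
generated by these operators. Then $\gr W=A\bar w$, where $\bar w$ is the class
of $w$ in $F_0/F_{-1}$. For homogeneous $v$ put
\[
\sigma(v)=\sum_{n\in\Z}\bar v_nz^{-n-1},
\]
and extend $\sigma$ linearly to $V$. Note that $\sigma(\vac)=1$.

\begin{lem}\label{symbol}
The algebra $A$ is commutative, $\sigma$ takes values in $A((z))$, and for all
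$a,b\in V$,
\[
\sigma(a_{-1}b)=\sigma(a)\sigma(b),\qquad \sigma(a_{-2}b)=0.
\]
\end{lem}

\begin{proof}
Let $a$ and $b$ be homogeneous, and put $s=\wt a+\wt b$. For $i\ge0$ the vector
$a_ib$ has weight less than $s$. So (\ref{comm}) gives
$[a_m,b_n]F_p\subseteq F_{p+s-1}$, and $A$ is commutative. Since
$\gr W=A\bar w$, it follows that an element of $A$ which kills $\bar w$ is zero.
In particular $\bar a_n=0$ for $n\gg0$, that is, $\sigma(a)\in A((z))$.

For the same reason it suffices to check the two identities on $\bar w$. When
(\ref{iter}) is applied to $w$, its right side is a finite sum of vectors in
$F_s$. As $a_{-2}b$ has weight $s+1$, the case $l=-2$ gives
$\sigma(a_{-2}b)\bar w=0$. As $a_{-1}b$ has weight $s$, the case $l=-1$ gives
\[
\overline{(a_{-1}b)}_n\,\bar w
=\sum_{i\ge0}\bigl(\bar a_{-1-i}\bar b_{n+i}+\bar b_{n-1-i}\bar a_i\bigr)\bar w
=\sum_{j\in\Z}\bar a_j\bar b_{n-1-j}\,\bar w,
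\]
which is the coefficient of $z^{-n-1}$ in $\sigma(a)\sigma(b)\bar w$.
\end{proof}

\begin{lem}\label{nil}
If $V$ is $C_2$-cofinite, then $\bar v_n$ is nilpotent for every homogeneous $v$
of positive weight and every $n\in\Z$.
\end{lem}

\begin{proof}
Take $N$ as in (\ref{N}). The vector $(v_{-1})^N\vac$ has weight at least $N$, so
it lies in $C_2(V)$. By Lemma \ref{symbol},
\[
\sigma(v)^N=\sigma\bigl((v_{-1})^N\vac\bigr)=0.
\]
Let $J$ be the ideal of nilpotent elements of $A$. If the image of $\sigma(v)$ in
$(A/J)((z))$ were nonzero, its lowest nonzero coefficient $c$ would satisfy
$c^N=0$. But $A/J$ has no nonzero nilpotent elements. So every coefficient of
$\sigma(v)$ lies in $J$.
\end{proof}

\begin{thm}\label{finite}
If $V$ is $C_2$-cofinite, then $W(d)=0$ for $d\ll0$, and $\dim W(d)<\infty$ for
all $d$.
\end{thm}

\begin{proof}
Let $X$ be a homogeneous basis of $V_1\oplus\cdots\oplus V_{N-1}$. Since $\sigma$
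vanishes on $V_k$ for $k\ge N$, the unital algebra $A$ is generated by the
nonzero $\bar x_n$ with $x\in X$ and $n\in\Z$. So $\dim W(d)$ is at most the
number of nonzero monomials of degree $d$ in these generators.

Let $G_e$ be the set of generators of degree at most $e$. It is finite, because
$X$ is finite and $\bar x_n=0$ for $n\gg0$. Its elements commute and are
nilpotent, so only finitely many monomials in $G_e$ are nonzero.

In particular, the nonzero monomials in $G_0$ have degree at least $-B$ for some
integer $B\ge0$. Any nonzero monomial, say of degree $d$, is the product of one
of these with generators of positive degree. Hence $d\ge-B$, and the positive
degrees add up to at most $d+B$. The monomial is therefore one of the finitely
many nonzero monomials in $G_{d+B}$.
\end{proof}

\section{Main Theorem}

We first restate Theorem \ref{finite} in terms of $L(0)$.

\begin{lem}\label{spectrum}
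Let $V$ be $C_2$-cofinite and let $W$ be a graded cover. Then $W$ is the direct
sum of the generalized eigenspaces of $L(0)$. These are finite dimensional, and
the real parts of the eigenvalues are bounded below.
\end{lem}

\begin{proof}
By Theorem \ref{finite}, $W$ is the direct sum of the finite dimensional
$L(0)$-stable spaces $W(d)$, $d\ge -B$. Let $P$ be the characteristic polynomial
of $L(0)$ on $W(0)$. The operator $P(L(0)-D)$ kills the generator $w$ and
commutes with all modes, so it is zero. Thus every eigenvalue $\lambda$ of
$L(0)$ on $W(d)$ satisfies $P(\lambda-d)=0$. This bounds the real part of
$\lambda$ from below, and shows that a given $\lambda$ occurs for only finitely
many $d$.
\end{proof}

The next lemma is needed only for the converse direction. Both the statement and
the method are due to Li \cite{L}. For $v\in V_k$ and $n\in\Z$ define an operator
on $V$, of degree $-\deg v_n$, by
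\[
v^o_n=(-1)^k\sum_{j\ge0}\frac1{j!}\,(L(1)^jv)_{2k-n-j-2},
\]
and let $v_n$ act on the full dual space $V^*$ by $v_nf=f\circ v^o_n$. By
\cite[Theorem 5.2.1]{FHL}, these operators make the subspace
$V'=\bigoplus_kV_k^*$ an ordinary module, the contragredient of $V$.

\begin{lem}\label{li}
If $L(0)$ is diagonalizable on every weak module, then $V$ is $C_2$-cofinite.
\end{lem}

\begin{proof}
Let $E$ be the space of all $f\in V^*$ such that, for each $v\in V$, we have
$v_nf=0$ for $n\gg0$. We check that $E$ is a weak module. Take (\ref{jacobi})
with $a$ and $b$ homogeneous, apply it to any $f\in V^*$, and evaluate term by
term at a homogeneous $u\in V$. All terms depend only on the restriction of $f$
to one and the same weight space. So we may replace $f$ by an element of $V'$,
and the resulting equality of scalars holds. In particular (\ref{comm}), which
has only finitely many terms, holds on $V^*$. It shows that $E$ is stable under
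all modes. On a vector of $E$ the sums in (\ref{jacobi}) are finite, so
(\ref{jacobi}) holds on $E$. Finally $\vac^o_n=\delta_{n,-1}$.

The conformal vector $\omega$ satisfies $L(1)\omega=0$, so
$L(0)f=f\circ L(0)$. An eigenvector of $L(0)$ in $E$ therefore vanishes on all
but one $V_k$. By hypothesis such eigenvectors span $E$, and so $E\subseteq V'$.

By (\ref{vir}), $a_{-m}V\subseteq C_2(V)$ for all $a\in V$ and $m\ge2$. Hence
$v^o_nV\subseteq C_2(V)$ for $n\ge2\wt v$. Thus every functional that vanishes on
$C_2(V)$ lies in $E$, and so in $V'$. If (\ref{N}) failed for every $N$, we could
choose such a functional to be nonzero on infinitely many $V_k$, a
contradiction.
\end{proof}

\begin{thm}[Abe--Buhl--Dong]\label{main}
For a vertex operator algebra $V$ of CFT type, the following are equivalent:
\begin{enumerate}
\item[\rm(1)] $V$ is rational and $C_2$-cofinite;
\item[\rm(2)] $V$ is regular.
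\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Let $w$ be a nonzero vector of a weak module $M$, and let $W$ be the
graded cover attached to it. By Theorem \ref{finite}, $W$ is admissible after a
shift of its grading. So $W$ is a direct sum of simple admissible modules.

Let $S=\bigoplus_{n\ge0}S(n)$ be one of them. The operator $L(0)$ preserves each
$S(n)$ and is locally finite by Lemma \ref{spectrum}, so it has a homogeneous
eigenvector. That vector generates $S$. Hence there is an $h\in\C$ such that
$L(0)$ acts as $h+n$ on $S(n)$ for all $n$. It follows that every submodule of
$S$ is graded and, by Lemma \ref{spectrum}, that every $S(n)$ is finite
dimensional. Thus $S$ is a simple ordinary module, and $\pi(S)$ is either zero or
isomorphic to $S$.

Since $w\in\pi(W)$ and $w$ was arbitrary, $M$ is a sum of simple ordinary
submodules. Like any sum of simple modules, it is the direct sum of some of them.
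This proves (2).

Assume (2). Then $L(0)$ is diagonalizable on every weak module, so $V$ is
$C_2$-cofinite by Lemma \ref{li}. An admissible module is the direct sum of the
eigenspaces of $L(0)-D$, and these are graded submodules. By (2), each eigenspace
is a direct sum of simple submodules. These are stable under $L(0)$, hence under
$D$, so they are simple admissible modules. Thus $V$ is rational.
\end{proof}

\section{$C_2$-cofinite vertex operator algebras}

Rationality played no part in Section 3 or in Lemma \ref{spectrum}. We close with
two known consequences of $C_2$-cofiniteness alone, first obtained from the
ordered spanning set; see \cite{Bu} and \cite[Section 5]{ABD}. For a weak module
$M$ and $n\ge2$, let $C_n(M)$ be the span of all $v_{-n}u$ with $v\in V$ and
$u\in M$.

\begin{prop}\label{cn}
Let $V$ be $C_2$-cofinite and let $M$ be a weak module generated by one vector.
Then $\dim M/C_n(M)<\infty$ for all $n\ge2$.
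\end{prop}

\begin{proof}
We may assume $M\neq0$. Then $M$ is a quotient of a graded cover $W$, and it
suffices to treat $W$. In the notation of Section 3, let $I$ be the ideal of $A$
generated by the $\bar x_{-m}$ with $x\in X$ and $m\ge n$. The commutative algebra
$A/I$ is generated by finitely many nilpotent elements, so it is finite
dimensional. By (\ref{vir}) we have $x_{-m}W\subseteq C_n(W)$ for $m\ge n$. Hence
$I\bar w\subseteq\gr C_n(W)$ for the induced filtration, and
\[
\dim W/C_n(W)=\dim\bigl(\gr W/\gr C_n(W)\bigr)\le\dim A/I.\qedhere
\]
\end{proof}

\begin{cor}
Over a $C_2$-cofinite $V$, every simple weak module $M$ is ordinary and satisfies
$\dim M/C_2(M)<\infty$.
\end{cor}

\begin{proof}
As $M$ is a quotient of a graded cover, the conclusions of Lemma \ref{spectrum}
hold for $M$. In particular $L(0)$ has an eigenvector. This vector generates $M$,
so $L(0)$ is diagonalizable by (\ref{vir}), and $M$ is ordinary. The second
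assertion is a case of Proposition \ref{cn}.
\end{proof}

\end{document}
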